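\documentclass[prl,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal Holonomic Quantum Memory with a Finite Atomic Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, without a large-$N$ approximation, the adiabatic transport of
dark states in a memory based on electromagnetically induced transparency.
It consists of $N$ atoms with $M$ meta-stable levels, one quantum probe
mode and $M$ classical control fields. In the bosonic limit its holonomies
are those of linear optics. We prove that for every finite $N$ they fill
the whole unitary group of each excitation-number sector, independently in
different sectors. For tripod atoms, two real Rabi frequencies already give
the whole rotation group of each sector. For $q$ qubits stored in one
ensemble we construct an exact geometric controlled-$Z$ gate that needs no
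direct interaction between atoms. The shortest loop for this gate has
length of order $N-q+1$, uniformly in $q$, and the ideal running time of
any circuit is polynomial.
\end{abstract}

\maketitle

A quantum memory holds the state of a light field in long-lived material
degrees of freedom and returns it on demand. In an atomic ensemble this can
be done by electromagnetically induced transparency (EIT), where a
classical field converts photons adiabatically into collective excitations
\cite{LYF,FL}. With several meta-stable levels the dark states are
degenerate. A cycle of the control fields then acts on the stored state by
a non-abelian holonomy \cite{WZ}, the elementary operation of holonomic
quantum computation \cite{ZR,DCZ}. Li, Zhang, Zanardi and Sun \cite{LZZS}
found this holonomy for $N$ tripod atoms in the limit of large $N$ and low
excitation, and used it to decode the memory geometrically. They left open
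how to store many qubits and couple them by geometric means.

The bosonic limit cannot supply such a coupling as a deterministic gate.
The holonomy of the dark modes of a bilinear Hamiltonian is a
linear-optical network, the same for all particle numbers \cite{PS}. Even
in the nonlinear examples of Ref.~\cite{PBS}, the dimension of the holonomy
group saturates as particles are added. Universal geometric schemes with
atoms have used individually addressed atoms in a cavity \cite{Recati} or
Rydberg interactions \cite{ZB,Wassner}, and the collective encoding of a
register in one multilevel ensemble \cite{BMS} relies on Rydberg blockade.
On the other hand, exact multiphoton dark states of finitely many $\Lambda$
atoms are known \cite{Brown,LV}, and finite-$N$ nonlinearity has been used
for dynamical gates \cite{DM,Lei}. Closest to our purpose, Chen {\em et
al.} \cite{Chen} proposed universal geometric control of a zero-energy
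subspace within the Zeno subspace of a $\Lambda$ ensemble. To our
knowledge, neither the exact holonomy group of the EIT memory nor the cost
of its entangling holonomies has been determined.

In this letter we obtain both, for the Hamiltonian of Ref.~\cite{LZZS} and
its extension to $M$ meta-stable levels. We first find the connection in
closed form for all atom and excitation numbers. We then show that its
holonomy group is a product of full unitary groups, Eq.~(\ref{group}). For
the tripod with real controls, the commuting rotations of Ref.~\cite{LZZS}
are replaced by a product of full rotation groups, Eq.~(\ref{realgroup}).
Finally we construct universal gates on $q$ stored qubits and prove that
the length of the entangling loop is optimal up to a constant,
Eq.~(\ref{cost}). The only nonlinearity involved is the depletion of the
atomic ground state.

Each of the $N$ identical atoms has a ground state $|b\rangle$, an excited
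state $|e\rangle$ and meta-stable states $|k\rangle$, $k=1,\dots,M$. A
probe mode $a$ couples $|b\rangle$ to $|e\rangle$ with strength $g>0$ and
detuning $\Delta$. Classical fields couple $|k\rangle$ to $|e\rangle$ with
complex Rabi frequencies $\Omega_k(t)$, whose phases include any small
two-photon detunings. The tripod is the case $M=2$. We work with
permutation-symmetric atomic states. On these the collective flip operators
are exactly bilinears in bosonic modes $b,e,c_k$ of total occupation $N$.
In the rotating wave approximation ($\hbar=1$),
\begin{equation}
H=\Delta e^\dagger e+e^\dagger R+R^\dagger e,\qquad
R=g\,ab+\sum_k\Omega_kc_k .
\label{H}
\end{equation}
The bosonic limit replaces $b$ by $\sqrt N$. We keep it as an operator.

The excitation number $l=a^\dagger a+e^\dagger e+\sum_kc_k^\dagger c_k$ is
conserved. We call a pair $(N,l)$ a sector and put
\begin{equation}
\nu=\min(l,N),\qquad K=|N-l| .
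\end{equation}
Since $b^\dagger b-a^\dagger a=N-l$, the modes $a$ and $b$ have occupations
$p$ and $K+p$ in a fixed order. Writing $|p\rangle$ for their state, we
have $ab|p\rangle=\sqrt{p(K+p)}\,|p-1\rangle$ and
$p+e^\dagger e+\sum_kc_k^\dagger c_k=\nu$. For $l\le N$, $p$ is the photon
number. We parametrize the controls as
\begin{equation}
\Omega_k=g\sqrt y\,u_k^*,\qquad \cot^2\theta=\frac{y}{K+1},
\end{equation}
where $u\in\mathbb C^M$ is a unit vector. For any vector $x$ let
$c_x^\dagger=\sum_kx_kc_k^\dagger$ and $n_x=c_x^\dagger c_x$. Then
$R=g(ab+\sqrt y\,c_u)$.

Let us first construct the dark states, that is, the states with no excited
atom that are annihilated by $R$. Let $\mathcal F_\nu$ be the space of
$\nu$ bosons in the modes $c_k$. A state $\sum_p|p\rangle\otimes\psi_p$
with $\psi_p\in\mathcal F_{\nu-p}$ is dark if and only if
$\sqrt{(p+1)(K+p+1)}\,\psi_{p+1}=-\sqrt y\,c_u\psi_p$. The dark space is
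thus the image of $\mathcal F_\nu$ under
\begin{equation}
T=\sum_p\sqrt{\frac{K!}{p!\,(K+p)!}}\;|p\rangle\otimes(-\sqrt y\,c_u)^p ,
\end{equation}
and has dimension $d=\binom{\nu+M-1}{M-1}$. For $M=1$ these are the states
of Refs.~\cite{Brown,LV}. One has $T^\dagger T=Z_{n_u}(y)$, where
\begin{equation}
Z_n(y)=\sum_{p=0}^n\binom np\frac{K!\,y^p}{(K+p)!}
=\frac{L_n^{(K)}(-y)}{L_n^{(K)}(0)}
\label{Z}
\end{equation}
and $L_n^{(K)}$ is a Laguerre polynomial. Hence $J=TZ_{n_u}^{-1/2}$ maps
$\mathcal F_\nu$ isometrically onto the dark space. Since $T$ and
$T^\dagger T\ge1$ are polynomials in $\Omega_k$ and $\Omega_k^*$, $J$ is
smooth on all of $\mathbb C^M$. At $\Omega=0$, where we base our loops, it
is simply $\psi\mapsto|0\rangle\otimes\psi$.

Adiabatic following requires a gap. At $\Delta=0$ there can be further
zero-energy states containing excited atoms, and a detuning is a known
remedy \cite{LK,PS}. Consider the states with
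$p+e^\dagger e+n_u\le n$, which form an invariant subspace at fixed $u$.
The choice $n=\nu$ covers the whole sector. Put
$\lambda_n^2=g^2(K+n)+|\Omega|^2$. We claim that if
\begin{equation}
\Delta\ge4\sqrt n\,\lambda_n ,
\label{detuning}
\end{equation}
then the kernel of $H$ consists only of dark states, and all other
eigenvalues have modulus at least $\lambda_1^2/2\Delta$.

To see this, note that
$RR^\dagger\ge[R,R^\dagger]=g^2(a^\dagger a+b^\dagger b+1)+|\Omega|^2\ge\lambda_1^2$,
so the nonzero singular values of $R$ are at least $\lambda_1$. The
Cauchy-Schwarz inequality gives $\|R\|\le\sqrt n\,\lambda_n$. Let
$m=e^\dagger e$ and let $H_1$ be the compression of $H$ to $m\ge1$. There
$|\langle e^\dagger R+R^\dagger e\rangle|\le2\sqrt n\,\lambda_n\langle m\rangle$,
so $\Delta m/2\le H_1\le3\Delta m/2$. Take an eigenvector orthogonal to the
dark space with eigenvalue $|E|\le\Delta/4$. Then
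$0<H_1-E\le7\Delta m/4$, so its $m=0$ component $\chi$ is nonzero.
Eliminating the other components gives
\begin{equation}
-E\|\chi\|^2=\langle\chi|R^\dagger e\,(H_1-E)^{-1}e^\dagger R|\chi\rangle
\ge\frac{4\lambda_1^2}{7\Delta}\|\chi\|^2 .
\end{equation}
As $\Delta/4>\lambda_1^2/2\Delta$, the claim follows. We assume
Eq.~(\ref{detuning}) from now on. The holonomies themselves do not depend
on $\Delta$.

We can now compute the connection. A dark state $J\psi$ is transported by
$\dot\psi=\mathcal A\psi$ with $\mathcal A=-J^\dagger\dot J$. A change of
$y$ contributes nothing. Indeed, at fixed $u$, $J$ sends the Fock states of
a mode basis containing $u$ to real unit vectors in fixed, mutually
orthogonal subspaces. Write the change of direction as
$\dot u=i\dot\varphi u+v$ with $v\perp u$. It is generated by
$X=i\dot\varphi n_u+c_v^\dagger c_u-c_u^\dagger c_v$. Therefore
$\dot J=XJ-JX$ and $\mathcal A=X-J^\dagger XJ$. Both $c_u$ and
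$c_v^\dagger$ commute with $T$, which yields
$J^\dagger n_uJ=n_us_{n_u}^2$ and
$J^\dagger c_v^\dagger c_uJ=c_v^\dagger c_us_{n_u}$, where
\begin{equation}
s_n=\sqrt{\frac{Z_{n-1}}{Z_n}},\qquad
f_n=n(1-s_n^2)=\frac{yZ_n'}{Z_n}
\label{sf}
\end{equation}
and $s_0=1$. The last equality follows term by term from Eq.~(\ref{Z}). The
exact connection is thus
\begin{equation}
\mathcal A=i\dot\varphi f_{n_u}
+\big[c_v^\dagger c_u(1-s_{n_u})-{\rm h.c.}\big].
\label{A}
\end{equation}

Its distance from the bosonic limit is easily bounded. Let
$w_n=s_n^{-2}-1$ and $w=w_1=\cot^2\theta$, so that $s_1=\sin\theta$. The
Laguerre recurrence
$(K+n)Z_n=(K+2n-1+y)Z_{n-1}-(n-1)Z_{n-2}$ becomes
\begin{equation}
(K+n)w_n=(K+1)w+(n-1)\frac{w_{n-1}}{1+w_{n-1}} .
\label{rec}
\end{equation}
By induction $(K+1)w/(K+n)\le w_n\le w$, and hence
$w-w_n\le(n-1)w_n/(K+1)$. Since
$s_n^2-s_1^2=(w-w_n)/[(1+w)(1+w_n)]$, we get for $n\ge1$
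\begin{equation}
0\le s_n^2-s_1^2\le\frac{n-1}{K+1}\sin^2\theta\cos^2\theta .
\label{dev}
\end{equation}
As $K\to\infty$ at fixed $\nu$ and $\theta$, $\mathcal A$ tends to the
operator $\mathcal A_0$ obtained by setting every $s_n$ equal to
$\sin\theta$. It is quadratic in the modes, so its holonomies lie in
$U(M)$. For $M=2$ and real $u=(\cos\kappa,\sin\kappa)$ they are the
rotations by the angle $\oint\sin\theta\,d\kappa$ found in
Ref.~\cite{LZZS}, and they all commute.

At finite $N$ the situation is different, as one family of loops shows.
Raise the control from zero to the intensity $y$ along $u$, advance its
overall phase so that $u\to e^{i\varphi}u$, and lower it back to zero. We
call this loop a wedge. By Eq.~(\ref{A}) its holonomy is
\begin{equation}
W(u,y,\varphi)=e^{i\varphi f_{n_u}(y)},\qquad
f_n(y)=\sum_{j=1}^n\frac{y}{y+x_j},
\label{wedge}
\end{equation}
where the $x_j$ are the zeros of $L_n^{(K)}$, which are simple and positive
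\cite{Szego}. Let $\xi(n,K)$ be the largest one. It is the top eigenvalue
of the $n\times n$ Jacobi matrix with diagonal entries $2j+K+1$
($0\le j<n$) and off-diagonal entries $\sqrt{j(j+K)}$ ($1\le j<n$). By the
Perron-Frobenius theorem it increases strictly with $n$ and with $K$. Also,
$dL_{n+1}^{(K-1)}/dx=-L_n^{(K)}$ and Rolle's theorem give
$\xi(n,K)<\xi(n+1,K-1)$ for $K\ge1$. It follows that the number
$\xi_\sigma=\xi(\nu,K)$ attached to a sector $\sigma$ increases strictly
with $l$ at fixed $N$. By symmetry it also increases strictly with $N$ at
fixed $l$.

This ordering determines the holonomy group. {\em Let $\Sigma$ be any
finite set of sectors with $l,N\ge1$ that share either the same $N$ or the
same $l$. For every $M\ge1$, the holonomies that control loops produce
simultaneously in these sectors form the group}
\begin{equation}
{\rm Hol}=\prod_{\sigma\in\Sigma}U(d_\sigma),
\label{group}
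\end{equation}
{\em and every element is exactly a finite product of wedges.}

We prove it by showing that the wedge generators span all block-diagonal
Hermitian matrices. Suppose that Hermitian matrices $B_\sigma$, not all
zero, satisfy
\begin{equation}
\sum_{\sigma\in\Sigma}{\rm tr}\big[B_\sigma f^{(\sigma)}_{n_u}(y)\big]=0
\label{orth}
\end{equation}
for all $u$ and all $y>0$. The left side is rational in $y$, so it vanishes
identically. Among the sectors with $B_\sigma\ne0$ choose the one with the
largest $\xi_\sigma$. The pole at $y=-\xi_\sigma$ occurs in no other
contributing sector, and within $\sigma$ it occurs only for $n_u=\nu$. That
eigenspace is spanned by the single state
$|\nu_u\rangle=(c_u^\dagger)^\nu|{\rm vac}\rangle/\sqrt{\nu!}$. The residue
therefore gives $\langle\nu_u|B_\sigma|\nu_u\rangle=0$ for all $u$. This is
a homogeneous polynomial in $u$ and $u^*$ whose coefficients are nonzero
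multiples of the matrix elements of $B_\sigma$. Hence $B_\sigma=0$, a
contradiction. Now choose wedge generators $F_1,\dots,F_D$ that form a
basis. The map $(\varphi_j)\mapsto\prod_je^{i\varphi_jF_j}$ has an
invertible differential at the origin, so its image contains a neighborhood
of the identity. Such a neighborhood generates the connected group in
Eq.~(\ref{group}), and the proof is complete.

Let us next return to the simplified model of Ref.~\cite{LZZS}, in which
$M=2$ and only two real amplitudes are varied. {\em For the same sets
$\Sigma$, its exact holonomy group is}
\begin{equation}
{\rm Hol}_{\mathbb R}=\prod_{\sigma\in\Sigma}SO(\nu_\sigma+1).
\label{realgroup}
\end{equation}
It is non-abelian as soon as two atoms hold two excitations. The connection
is now real and antisymmetric, which gives one inclusion. For the other,
fix real orthonormal $u$ and $v$. Consider the loop that goes out along $u$
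to intensity $y$, turns toward $v$ by a small angle, and returns radially.
The holonomy group is a Lie group \cite{KN}. Differentiating with respect
to the angle shows that its Lie algebra contains
\begin{equation}
Y(y)=\bigoplus_\sigma\sum_{n=1}^{\nu_\sigma}
\sqrt{n(\nu_\sigma-n+1)}\,\big[1-s^{(\sigma)}_n(y)\big]E^{(\sigma)}_n .
\end{equation}
Here $E_n=|n-1\rangle\langle n|-|n\rangle\langle n-1|$ in the eigenbasis of
$n_u$. Let $\mathfrak h$ be the Lie algebra generated by the $Y(y)$.

A linear functional that vanishes on all $Y(y)$ gives an identity
$\sum\beta_{\sigma n}[1-s_n^{(\sigma)}(y)]=0$. This identity continues
analytically to the plane cut along the negative axis. Let $\sigma$ have
the largest $\xi_\sigma$. As $y\to-\xi_\sigma$, $s^{(\sigma)}_\nu$ diverges
and all other terms stay bounded, so $\beta_{\sigma\nu}=0$. Thus
$E_\nu^{(\sigma)}$, acting in the sector $\sigma$ alone, belongs to
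$\mathfrak h$. Applied within that one sector to $n=\nu,\nu-1,\dots,1$, the
same argument shows that the projection of $\mathfrak h$ onto $\sigma$
contains every $E_n$. The projection is therefore $so(\nu+1)$. The elements
of $\mathfrak h$ supported in $\sigma$ form an ideal of this algebra. The
ideal contains one coordinate-plane rotation, and commutators then give all
the others. So $\mathfrak h$ contains $so(\nu+1)$ acting on $\sigma$ alone.
Removing $\sigma$ and repeating proves Eq.~(\ref{realgroup}). Since $u$ can
be taken with positive entries, the amplitudes need not even change sign.

These results apply directly to the storage of light. For $l\le N$ and
$y\to\infty$, the state $J|l_u\rangle$ tends to $(-1)^l$ times the
$l$-photon state with all atoms in $|b\rangle$. Radial transport is
trivial, so writing and reading are the two radial legs of a cycle. By
Eq.~(\ref{group}), loops inserted between them can apply any unitary that
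conserves the excitation number. Already for $M=1$ the retrieved Fock
states $|1\rangle,\dots,|N\rangle$ can be given arbitrary independent
geometric phases. The fixed-$l$ version of Eq.~(\ref{group}) shows that a
single loop can perform a prescribed gate exactly for every atom number in
a finite range $N\ge l$.

We now turn to many qubits, for which explicit and short loops are needed.
Take $M\ge2q$ and $l=q\le N$, so that $K=N-q$. Each qubit is one excitation
shared between two levels, in the spirit of collective encoding \cite{BMS}.
The register is loaded by storing single photons in turn. We measure a loop
by the Fubini-Study length of the bright-polariton vector
$(\sin\theta,u\cos\theta)$,
\begin{equation}
\mathcal L=\int\!\sqrt{\dot\theta^2+\dot\varphi^2\sin^2\!\theta\cos^2\!\theta
+|v|^2\cos^2\!\theta}\;dt .
\end{equation}
All our wedges have $y=K+1$, that is $\theta=\pi/4$, and so have length
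$(\pi+|\varphi|)/2$. If $u$ lies in the two levels of one qubit, then
$n_u\le1$ and $W=\exp(i\varphi|u\rangle\langle u|/2)$ on that qubit. Up to
a global phase, every one-qubit gate is therefore one wedge of length at
most $3\pi/2$.

For the entangling gate, let levels $1,2$ carry the values $0,1$ of one
qubit, and levels $3,4$ those of another. Apply four wedges with the same
$y$ and $\varphi$ to the modes $c_1$, $c_3$ and
$c_\pm=(c_2\pm c_4)/\sqrt2$. In the logical states $00$, $01$ and $10$ the
two excitations occupy different modes among these four, and the phase is
$2\varphi f_1$. For $11$ we have
$c_2^\dagger c_4^\dagger=(c_+^{\dagger2}-c_-^{\dagger2})/2$, and the phase
is $\varphi f_2$. This is the two-particle interference used in
Ref.~\cite{KLM}, here with a deterministic nonlinear phase. Up to a global
phase the holonomy is ${\rm diag}(1,1,1,e^{i\alpha})$, where by
Eq.~(\ref{rec})
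\begin{equation}
\alpha=\varphi(f_2-2f_1)
=\frac{-2\varphi w^2}{(1+w)\,[(K+1)(1+w)^2+1+2w]} .
\label{alpha}
\end{equation}
At $w=1$ this is $-\varphi/(4K+7)$. The choice $\varphi=\pi(4K+7)$ gives an
exact controlled-$Z$ gate, of total length $8\pi(K+2)$.

The large phase $2\varphi f_1$ is common to all logical states, which makes
the gate tolerant to an uncertain atom number. Suppose that $K+1$ and $y$
differ from their design values by relative amounts at most $\eta\le1/4$,
the same in all four wedges. The holonomy is still a controlled phase with
no leakage. Equation (\ref{alpha}) gives $\alpha=-\pi[1+O(\eta)]$, with a
constant independent of $K$ and $q$. For $q\le N/2$, an error of order
$\sqrt N$ in the atom number thus shifts the angle by $O(N^{-1/2})$.

The tripod also has an explicit entangling loop, with the occupations $0,1$
of its two levels as two qubits. For $N\ge2$ apply wedges to
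$(c_1\pm c_2)/\sqrt2$ with $y=N$ and $\varphi=\pi(4N-1)$. Equation
(\ref{Z}) gives $f_1=1/2$ for $l=1$ and $f_2=4N/(4N-1)$ for $l=2$. The
holonomy is ${\rm diag}(1,-i,-i,1)$, a controlled-$Z$ gate up to one-qubit
phases.

The growth of these lengths with the atom number cannot be avoided. {\em
For $2\le q\le N$ and $M\ge2q$, let $\mathcal L_{CZ}$ be the infimum of the
lengths of all loops that realize a controlled-$Z$ gate on the $q$-qubit
register, up to a global phase, with operator-norm error at most a given
$\epsilon\in[0,1/5]$. Then}
\begin{equation}
\frac{N-q+1}{25}\le\mathcal L_{CZ}\le8\pi(N-q+2).
\label{cost}
\end{equation}
The competing loops may use all $M$ levels and leave the code space on the
way. Only the lower bound remains to be proved. A direct operator-norm
estimate would lose powers of $q$, so we follow a single input state.

Call a state simple if it has one excitation in each of $q$ orthonormal
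modes $x_1,\dots,x_q$. For such a state $\psi$ and unit vectors $z_i$,
\begin{equation}
\|c_{z_1}\cdots c_{z_r}\psi\|^2\le r!\prod_{i=1}^r\mu(z_i),\quad
\mu(z)=\sum_j|\langle z,x_j\rangle|^2 ,
\label{mom}
\end{equation}
and $\mu(z)=\langle n_z\rangle\le1$. Indeed, the left side is the sum, over
$r$-element sets of occupied modes, of the squared modulus of the permanent
of $\langle z_i,x_j\rangle$. Applying the Cauchy-Schwarz inequality to the
$r!$ terms of each permanent gives Eq.~(\ref{mom}). Write $n=n_u$,
$\hat v=v/|v|$ and $n^{(r)}=n(n-1)\cdots(n-r+1)$. Then
$\langle n^{(r)}\rangle\le r!$ and
$\langle n_{\hat v}n^{(r)}\rangle\le(r+1)!$, so that
\begin{align}
\|n(n-1)\psi\|^2&=\langle n^{(4)}+4n^{(3)}+2n^{(2)}\rangle\le52,\nonumber\\
\|c_{\hat v}^\dagger c_u(n-1)\psi\|^2
&=\langle(n_{\hat v}+1)(n^{(3)}+n^{(2)})\rangle\le38,\nonumber\\
\|(n-1)c_u^\dagger c_{\hat v}\psi\|^2
&=\langle n_{\hat v}(n^{(3)}+4n^{(2)}+2n)\rangle\le52.
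\end{align}
Equation (\ref{dev}) and $\sin\theta\cos\theta\le1/2$ imply, for $n\ge1$,
\begin{equation}
\begin{split}
n(s_n^2-s_1^2)&\le\frac{n(n-1)\sin\theta\cos\theta}{2(K+1)},\\
0\le s_n-s_1&\le\frac{(n-1)\cos\theta}{4(K+1)} .
\end{split}
\end{equation}
Inserting these bounds in Eq.~(\ref{A}), we find
\begin{align}
(K+1)&\|(\mathcal A-\mathcal A_0)\psi\|
\le\sqrt{13}\,|\dot\varphi|\sin\theta\cos\theta\nonumber\\
&+\tfrac14(\sqrt{38}+\sqrt{52})\,|v|\cos\theta\le5\dot{\mathcal L}.
\end{align}
Transport by $\mathcal A_0$ is linear optics and keeps a simple state
simple at all times. If $U$ and $U_0$ are the holonomies of $\mathcal A$
and $\mathcal A_0$ along the same loop, Duhamel's formula gives
\begin{equation}
\|U\psi-U_0\psi\|\le\frac{5\mathcal L}{K+1}
\label{duh}
\end{equation}
for every simple $\psi$, whatever $q$ and $M$.

The logical state $\psi=|{+},{+},0,\dots,0\rangle$ is simple. The gate
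sends it to $\Phi=(\Phi_1+\Phi_2)/\sqrt2$, where
$\Phi_1=|0,{+},0,\dots,0\rangle$ and $\Phi_2=|1,{-},0,\dots,0\rangle$.
These two states are simple and together occupy $q+2$ orthonormal modes.
The span of those modes contains a unit vector $z$ orthogonal to the $q$
modes occupied in $U_0\psi$, so $n_zU_0\psi=0$. Let $\mu_i$ be the mean of
$n_z$ in $\Phi_i$. Then $\mu_1+\mu_2\ge1$. Since $\Phi_1$ and $\Phi_2$
differ in two occupied modes, the mean of $n_z$ in $\Phi$ is
$\bar\mu=(\mu_1+\mu_2)/2\ge1/2$. Equation (\ref{mom}) gives
$\|c_z^2\Phi\|\le2\bar\mu$. By the Cauchy-Schwarz inequality, the
probability that $n_z\ge1$ in $\Phi$ is at least
\begin{equation}
\frac{\langle n_z\rangle^2}{\langle n_z^2\rangle}
\ge\frac{\bar\mu}{1+4\bar\mu}\ge\frac16 .
\end{equation}
Hence $U_0\psi$ is at distance at least $1/\sqrt6$ from every phase
multiple of $\Phi$. Together with Eq.~(\ref{duh}) this gives
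$5\mathcal L/(K+1)\ge1/\sqrt6-1/5>1/5$, which proves Eq.~(\ref{cost}).

It remains to check that the gates can be run in a reasonable time. Along
each wedge $u$ is fixed up to its phase, and the ideal state has
$p+e^\dagger e+n_u\le2$. Put $\lambda=g\sqrt{K+1}$. Since
$|\Omega|\le\lambda$, the choice $\Delta=10\lambda$ satisfies
Eq.~(\ref{detuning}) with $n=2$. The relevant gap is then at least
$\gamma=\lambda/20$, for any number of qubits.

We bound the error by the usual integration by parts \cite{Kato,JRS}. Let
$P$ project on the kernel of $H$, let $S$ be its reduced inverse, and let
$\mathcal U$ be the true propagator. The transported state $\Psi=J\psi$
obeys $\dot\Psi=-S\dot H\Psi$. With $\zeta=S\dot\Psi$ one has
$\partial_t[\mathcal U^\dagger(\Psi+i\zeta)]=i\,\mathcal U^\dagger\dot\zeta$.
Also $\dot S=-S\dot HS+S^2\dot HP+P\dot HS^2$. The error on a smooth leg of
duration $\tau$ is therefore at most
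\begin{equation}
\max_t\frac{2\|\dot H\|}{\gamma^2}
+\tau\max_t\left[\frac{\|\ddot H\|}{\gamma^2}
+\frac{7\|\dot H\|^2}{\gamma^3}\right].
\end{equation}
Traverse each of the three legs of a wedge at constant $|\dot\Omega|$. Then
$\|\dot H\|\le2\lambda(1+|\varphi|)/\tau$ and
$\|\ddot H\|\le2\lambda\varphi^2/\tau^2$, and the error is
$O[(1+\varphi^2)/\lambda\tau]$. The errors of successive legs add, by
unitarity. A circuit of $G$ one-qubit and controlled-$Z$ gates is thus
executed with total error $\epsilon$ in a time
\begin{equation}
O\!\left[\frac{G^2(N-q+1)^{3/2}}{g\,\epsilon}\right],
\end{equation}
with an absolute constant.

We close with some comments on the relation to the general holonomic
approach. Irreducibility is generic for holonomies \cite{ZR}, and a
nonlinear gate added to linear optics is typically universal at fixed
particle number \cite{OZ}. The present results show that the plain EIT
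memory has no exceptional atom or excitation number, and that even the
phases of different sectors are unconstrained. For the tripod, four real
control parameters produce a group of dimension $(l+1)^2$ at every
$l\le N$, although only $U(2)$ survives at $N=\infty$. Equation
(\ref{cost}) reconciles the two facts, since the loop needed to entangle
grows with the number $N-q$ of atoms left in the ground state. In a nearly
filled ensemble the gates have bounded length, however many qubits are
stored. In a macroscopic, weakly excited one they are necessarily long.

We have assumed identical couplings, as in Ref.~\cite{LZZS}, and have
neglected cavity loss and atomic decay. The $q$-qubit encoding needs $2q$
meta-stable levels, which limits $q$ for a given atomic species. The
constants in Eq.~(\ref{cost}) are not optimized, and our proof of
Eq.~(\ref{group}) does not bound the length of the loop for a general
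element. The behavior of these gates under dissipation and unequal
couplings remains to be studied.

\end{document}
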